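\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nearly optimal totally skew embeddings]{Nearly optimal totally skew embeddings of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed $n$-manifold embeds in $\R^{4n-\alpha(n)+1}$ with pairwise skew tangent spaces, where $\alpha(n)$ is the number of ones in the dyadic expansion of $n$, and that for each $n$ some manifold requires dimension at least $4n-\alpha(n)$. The gap is closed for $n=2^k\geq4$ and $n=2^k+1\geq9$. The upper bounds rest on an $h$-principle, which reduces the problem to a question about one vector bundle over the configuration space.
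\end{abstract}

\maketitle

\section{Introduction}

Two affine subspaces of $\R^N$ are \emph{skew} if they are disjoint and contain no parallel lines. A smooth embedding $M^n\to\R^N$ is \emph{totally skew} if its tangent spaces at any two distinct points are skew. Ghomi and Tabachnikov \cite{GT} introduced this notion and asked for the least dimension $N(M^n)$ in which such an embedding exists. They showed by transversality that
$$
N(M^n)\leq 4n+1,
$$
and this has remained the best general bound. Here we study the worst case among \emph{closed} manifolds (compact, connected, without boundary): \emph{how large can $N(M^n)$ be for a given $n$?} The answer, up to one dimension, is as follows. Let $\alpha(n)$ be the number of ones in the dyadic expansion of $n$.

\begin{thm}\label{thm:1}
For every closed manifold $M^n$,
$$
N(M^n)\leq 4n-\alpha(n)+1.
$$
On the other hand, if $n=n_1+\dots+n_\alpha$ is the expansion of $n$ into distinct powers of $2$, then
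$$
N(\RP^{n_1}\times\dots\times\RP^{n_\alpha})\geq 4n-\alpha(n).
$$
\end{thm}

The lower bound is proved in Section \ref{sec:bundle} and the upper bound in Section \ref{sec:upper}. There we also remove the remaining dimension for two infinite families of $n$:

\begin{thm}\label{thm:2}
If $n=2^k\geq4$ or $n=2^k+1\geq9$, then every closed manifold $M^n$ satisfies the sharp bound
$$
N(M^n)\leq 4n-\alpha(n).
$$
In particular, $N(\RP^n)=4n-1$ in the first case, and $N(\RP^{n-1}\times\S^1)=4n-2$ in the second.
\end{thm}

We expect this bound to hold for all $n\geq2$, but have not been able to prove it; see Note \ref{note:gap}. Barali\'c, Prvulovi\'c, Stojanovi\'c, Vre\'cica and \v Zivaljevi\'c \cite{BPSVZ} conjectured that $N(M^n)\leq4n-2\alpha(n)+1$ for all compact manifolds of dimension $n>1$. Since a compact manifold lies in its double, the theorems above decide this in every dimension but $2$:

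\begin{cor}\label{cor:conj}
Let $n\geq3$. Then $N(M^n)\leq4n-1$ for every compact manifold $M^n$. The conjecture of \cite{BPSVZ} holds in dimension $n$ if and only if $n$ is a power of $2$.\qed
\end{cor}

The smallest counterexample is $\RP^2\times\S^1$, which needs at least $10$ dimensions, while the conjecture allows $9$.

Both upper bounds come from a criterion which applies to individual manifolds. Let $B$ be the space of unordered pairs of distinct points of $M$, and $\lambda$ be the line bundle associated with its double cover by ordered pairs. The following result is proved in Sections \ref{sec:generic} and \ref{sec:removal}.

\begin{thm}\label{thm:3}
Let $M^n$ be closed, $n\geq2$, and $N\geq11n/3$. Then $M$ has a $C^\infty$ totally skew embedding in $\R^N$ if and only if $TB\oplus\lambda$ is isomorphic to a subbundle of the trivial bundle of rank $N$.
\end{thm}

The Appendix gives an explicit totally skew sphere $\S^2\subset\R^7$, which improves the bound $N(\S^2)\leq8$ of \cite{GT}. We turn now to earlier work and to the origins of our methods.

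The inequality $N\geq4n-2\alpha(n)+1$ for the products in Theorem \ref{thm:1} was obtained in \cite{BPSVZ} from ordered pairs; it agrees with our lower bound when $n$ is a power of $2$. The necessity of the condition in Theorem \ref{thm:3} is due to Blagojevi\'c, L\"uck and Ziegler \cite{BLZ}. Norfolk \cite{No} found a third order condition for an embedding to be locally totally skew, and deduced that $N(\R^n)\leq3n$. We use his blow-up of the diagonal.

The closest existence result is that of Harrison \cite{Ha}: every $n$-manifold has an immersion in $\R^{4n-1}$ which is \emph{totally nonparallel}, a weaker condition that allows tangent spaces to meet. He conjectured that, for $N\geq7n/2$, such an immersion in $\R^N$ exists whenever $B$ immerses in $\R^N$. Theorem \ref{thm:3} is the totally skew counterpart of that statement, in a narrower range. It is remarked in \cite{Ha} that a theorem of Davis \cite{Da} gives $N(\RP^n)\geq4n$ for $n=2^k$. That theorem, however, says that $B$ does not immerse in $\R^{4n-2}$, which yields only $4n-1$.

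Like Harrison, we replace coordinates one at a time, following Gromov and Eliashberg \cite{GE}. Our replacements are found by a Hahn--Banach argument in the spirit of Sullivan \cite{Su}, except for the last few, which are flat along part of $M$. To pass from Theorem \ref{thm:3} to Theorem \ref{thm:1} we use Cohen's solution of the immersion conjecture \cite{Co}.

\section{The Configuration Bundle:\\Proof of the Lower Bound in Theorem \ref{thm:1}}\label{sec:bundle}

\subsection{}
For distinct $x,y\in M$, let $E_{\{x,y\}}$ be the space of functionals on $C^\infty(M)$ of the form
\begin{equation}\label{eq:int}
\mu(g)=dg_x(u)+dg_y(u')+t\big(g(x)-g(y)\big),
\end{equation}
where $u\in T_xM$, $u'\in T_yM$, $t\in\R$. These spaces form a bundle $E\simeq TB\oplus\lambda$ of rank $2n+1$ over $B$. Applying $\mu$ to each coordinate, we have:

\begin{lem}\label{lem:skew}
A smooth map $f\colon M\to\R^N$ is a totally skew embedding if and only if $\mu(f)\neq0$ for all nonzero $\mu\in E$. In that case $\mu\mapsto\mu(f)$ embeds $E$ in the trivial bundle of rank $N$.\qed
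\end{lem}

Let $\ol B$ be the spherical blow-up of $M\times M$ along the diagonal, divided by the interchange of the factors. This is a compact manifold with interior $B$, whose boundary is the projectivized tangent bundle $P(TM)$. In local coordinates write $y=x+\epsilon v$ with $|v|=1$. Integration by parts shows that $E_{\{x,y\}}$ consists of the functionals
$$
dg_x(z)+\int_0^1d^2g_{x+s\epsilon v}(v,w)\,ds+6c\int_0^1s(1-s)\,d^3g_{x+s\epsilon v}(v,v,v)\,ds,
$$
with $z,w\in\R^n$ and $c\in\R$. At $\epsilon=0$ these become
\begin{equation}\label{eq:bd}
\mu=\partial_z+\partial_v\partial_w+c\,\partial_v^3\quad\text{at }x,
\end{equation}
and still depend injectively on $(z,w,c)$; compare \cite[Section 2]{No}. So $E$ extends to a bundle of functionals over $\ol B$, again denoted by $E$. On the boundary $\lambda$ is the tautological line bundle, and filtering \eqref{eq:bd} by order gives
\begin{equation}\label{eq:split}
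E|_{P(TM)}\simeq TM\oplus(TM\otimes\lambda)\oplus\lambda.
\end{equation}

\subsection{}
Let $M=\RP^{n_1}\times\dots\times\RP^{n_\alpha}$, where $n_1>\dots>n_\alpha$ are powers of $2$. Let $a_i\in H^1(M;\Z_2)$ be the standard generators, put $\omega:=w_1(\lambda)$, and write $\ol w$ for dual Stiefel--Whitney classes. We claim that
\begin{equation}\label{eq:number}
\big\langle a_1\cdots a_\alpha\,\ol w(E),[P(TM)]\big\rangle=1.
\end{equation}
Then $\ol w_{2n-1-\alpha}(E)\neq0$, and Lemma \ref{lem:skew} gives the desired inequality
$$
N(M)\geq(2n+1)+(2n-1-\alpha)=4n-\alpha.
$$

The sum of $TM$ and $\alpha$ trivial lines is a sum of line bundles, $n_i+1$ of which have class $a_i$. So, by \eqref{eq:split},
$$
\ol w(E)=(1+\omega)^{\alpha-1}\prod_i\big((1+a_i)(1+\omega+a_i)\big)^{-n_i-1}.
$$
Integration over the fibers of $P(TM)$ sends $\omega^{n-1+j}$ to $\ol w_j(M)$. Thus it amounts to multiplying by
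$$
\sum_j\ol w_j(M)\,\omega^{-n-j}=\omega^\alpha\prod_i(\omega+a_i)^{-n_i-1}
$$
and taking the coefficient of $\omega^{-1}$. Hence the left side of \eqref{eq:number} is the residue at $\omega=0$ of
\begin{equation}\label{eq:form}
\omega^\alpha(1+\omega)^{\alpha-1}R_{n_1}\cdots R_{n_\alpha}\,d\omega,
\end{equation}
where $R_k\in\Z_2((\omega))$ is the coefficient of $a^{k-1}$ in $q(a)^{-k-1}$, and
$$
q(a):=(1+a)(\omega+a)(1+\omega+a).
$$

Put $\eta:=\omega+\omega^2$. If $k$ is a power of $2$, then $q(a)^k\equiv\eta^k$ modulo $a^k$. Expanding $1/q$ in partial fractions, we get
$$
R_k=\frac1{\eta^k}\left(\frac1\eta+\frac1{(1+\omega)\omega^k}+\frac1{\omega(1+\omega)^k}\right)
=\frac{\eta^k+\omega+\omega^k}{\eta^{2k+1}}=\frac{\phi_k}{\eta^{2k+1}},
$$
where $\phi_k:=\eta+\eta^2+\eta^4+\dots+\eta^k$. As $d\eta=d\omega$, the form \eqref{eq:form} equals $\omega\,\phi_{n_1}\cdots\phi_{n_\alpha}\,\eta^{-2n-1}d\eta$. Further, $\omega=\sum_{j\geq0}\eta^{2^j}$. So the residue counts, modulo $2$, the solutions of
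$$
p_0+p_1+\dots+p_\alpha=2n,\qquad p_i\leq n_i\ \text{ for }i\geq1,
$$
in powers of $2$ (including $1$).

We show by induction on $\alpha$ that there is exactly one solution, and that it has $p_0\leq2n_1$. Note that $n\leq p_0<2n$. If $\alpha=1$, this forces $p_0=p_1=n$. If $\alpha>1$, it forces $p_0=2n_1$. What remains is the same problem for $n-n_1$, with $p_1$ in the role of $p_0$, and its unique solution satisfies $p_1\leq2n_2\leq n_1$. This proves \eqref{eq:number}.\qed

\section{Generic Zero Sets}\label{sec:generic}

\subsection{}
We use standard facts about semialgebraic sets, for which see \cite{BCR}. By the Nash--Tognoli theorem we may assume that $M$ is a nonsingular real algebraic subset of a Euclidean space. The functionals in $E$ have order at most $3$ and are supported at no more than two points. So they are distinguished by their values on a finite dimensional space $V$ of polynomials. Fix a Euclidean norm on $V^*$, let $\cS$ be the resulting unit sphere bundle of $E$ over $\ol B$, and let
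$$
\pi\colon\cS\to V^*
$$
send each element to its functional. We realize $\ol B$ as the closure of the image of
$$
\{x,y\}\longmapsto\left(x+y,\ (x-y)^{\otimes2},\ \frac{(x-y)^{\otimes2}}{|x-y|^2}\right).
$$
Then $\cS\subset\ol B\times V^*$ is the closure of its part over $B$. So it is a compact semialgebraic set of dimension $4n$. For each polynomial $p$, the function $\mu\mapsto\mu(p)$ is continuous and semialgebraic on $\cS$.

We call $\mu\in\cS$ \emph{regular} in the three cases below. In each case we attach to $\mu$, at a point $x$ of its support, a \emph{symbol} in the symmetric algebra of $T_xM$ and a subspace $L(\mu)\subset T_xM$.

\smallskip
\emph{Order} 1: $\mu$ has the form \eqref{eq:int} with $u\neq0$ and $u'\neq0$. The symbol at $x$ is $u$, and $L(\mu):=\R u$.

\emph{Order} 2: $\mu$ has the form \eqref{eq:bd} with $c=0$ and $v,w$ linearly independent. The symbol is $vw$, and $L(\mu):=\R v+\R w$.

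\emph{Order} 3: $\mu$ has the form \eqref{eq:bd} with $c\neq0$. The symbol is $cv^3$, and $L(\mu):=\R v$.
\smallskip

\noindent The remaining elements form a set of dimension $3n$. Let $Y_j$ be the manifold of pairs $(x,\mu)$, where $\mu$ is regular of order $j$ and $x$ lies in its support. For $j=1,2,3$, the fibers of $Y_j\to M$ have dimensions $e_j=3n,\,3n-2,\,3n-1$, and $L(\mu)$ has dimension $\kappa_j=1,2,1$. In all cases
\begin{equation}\label{eq:ek}
e_j+\kappa_j\leq3n+1.
\end{equation}
Elements of $\cS$ will be called \emph{proportional} if their functionals are. A map $H\colon\cS\to\R^\ell$ is \emph{admissible} if it is odd, continuous, semialgebraic, and smooth on each $Y_j$.

\begin{prop}\label{prop:generic}
Let $H\colon\cS\to\R^\ell$ be admissible and $\ell\geq3n+1$. There are polynomial maps $p\colon M\to\R^\ell$, arbitrarily small in the $C^3$ norm, such that
$$
\Sigma:=\{\mu\in\cS\mid H(\mu)+\mu(p)=0\}
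$$
has the following properties.
\begin{enumerate}
\item[(a)] All elements of $\Sigma$ are regular.
\item[(b)] If $(x,\mu_1),\dots,(x,\mu_k)\in Y_j$, where the $\mu_i\in\Sigma$ are pairwise nonproportional, then the sum $L(\mu_1)+\dots+L(\mu_k)$ is direct.
\item[(c)] There is no smooth family $\big(x(s),\mu_i(s)\big)$ of tuples as in {\rm(b)} such that $x'(s)$ is a unit vector in $\bigoplus_iL(\mu_i(s))$ for all $s$.
\item[(d)] If $3\ell>10n-2$, then no element of $\Sigma$ of order $1$ has both its support points in the set $C\subset M$ of support points of elements of $\Sigma$ of order $2$ or $3$.
\end{enumerate}
\end{prop}

\begin{proof}
All functionals below have order at most $n+3$, and each configuration involves at most $n+2$ points. Let $p$ range over polynomial maps of a fixed degree, high enough to interpolate the corresponding jets. We repeatedly use the following consequence of Sard's theorem. Suppose that a configuration, depending piecewise smoothly on $m$ parameters, prescribes the values in $\R^\ell$ of $k$ linearly independent functionals on $p$. If $m<k\ell$, then for almost every $p$ no such configuration occurs.

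Property (a) holds because $3n<\ell$. Also, since $6n<2\ell$, we may assume that no fiber of $\cS$ over $B$ contains two nonproportional elements of $\Sigma$.

For (b), consider a counterexample with $k$ minimal, and drop the index $j$. Then $L(\mu_1),\dots,L(\mu_{k-1})$ are independent and $L(\mu_k)$ meets their sum nontrivially. This condition has codimension at least $n-k\kappa+1$. So, by \eqref{eq:ek}, the number of parameters is at most
$$
n+ke-(n-k\kappa+1)=k(e+\kappa)-1<k\ell.
$$
It remains to see that the $\mu_i$ are linearly independent. If $j=1$, their second support points are distinct, by the previous paragraph, and this suffices. If $j>1$, the symbols of $\mu_1,\dots,\mu_{k-1}$ are linearly independent. So a relation would express $\mu_k$ as a combination of the others, with at least two nonzero coefficients. For $j=2$ its symbol would then have rank at least $4$, and for $j=3$ it would not be a cube. Both are impossible.

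For (c), let $Y$ be the manifold of $k$-tuples in $Y_j$ which lie over a common point and have independent spaces $L(\mu_i)$. Its dimension is $n+ke$. The tangent vectors of $Y$ which project to unit vectors in $\bigoplus L(\mu_i)$ form a bundle with fibers of dimension $k(e+\kappa)-1$. Hence the $n$-jets of curves with velocities in this bundle depend on
$$
n+ke+n\big(k(e+\kappa)-1\big)\leq ke+nk\ell<(n+1)k\ell
$$
parameters. Differentiate the equations $H(\mu_i(s))+\mu_i(s)(p)=0$ up to $n$ times at $s=0$. This prescribes the values on $p$ of the $(n+1)k$ functionals $\mu_i^{(l)}(0)$, $0\leq l\leq n$, in terms of the $n$-jet. At $x(0)$, the functional $\mu_i^{(l)}(0)$ has order $j+l$ and symbol $\theta_i\,x'(0)^l$, where $\theta_i$ is the symbol of $\mu_i(0)$. Since the $\theta_i$ are linearly independent and $x'(0)\neq0$, these functionals are linearly independent. This proves (c).

Finally, a violation of (d) consists of an element of order $1$, and an element of higher order at each of its two support points. These three functionals are independent, and depend on at most $4n+2(3n-1)=10n-2$ parameters.
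\end{proof}

\subsection{}
We will use (b) and (c) in the following form.

\begin{lem}\label{lem:strata}
Let $\Sigma$ be as in Proposition \ref{prop:generic}, and $A\subset M$ be a nonempty algebraic set. There is an algebraic set $A'\subset A$ of smaller dimension (empty if $\dim A=0$), containing the singular locus of $A$, with these properties. Locally over $A\setminus A'$, the pairs $(x,\mu)\in Y_j$ with $\mu\in\Sigma$ form finitely many smooth sections of $Y_j$. Further, for every tuple as in {\rm(b)} with $x\in A\setminus A'$, the sum
$$
T_xA+L(\mu_1)+\dots+L(\mu_k)
$$
is direct.
\end{lem}

\begin{proof}
The map $\pi$ is at most two-to-one on regular elements. So, by (b), these pairs form a semialgebraic set with finite fibers over $A$. Outside a semialgebraic subset of $A$ of smaller dimension, it therefore consists locally of smooth sections, any two of which are proportional everywhere or nowhere.

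The set of points where the sum fails to be direct is also semialgebraic. Suppose that it is nonempty and has the dimension of $A$. Then on some open piece of $A$, and for some choice of sections, $T_xA\cap\bigoplus L(\mu_i)$ has constant positive dimension. An integral curve of a unit section of this bundle contradicts (c). So we may take $A'$ to be the Zariski closure of the exceptional sets together with the singular locus.
\end{proof}

\section{Removal of Singularities:\\Proof of Theorem \ref{thm:3}}\label{sec:removal}

Necessity is contained in Lemma \ref{lem:skew}. For the converse, note that $B$ has the homotopy type of a complex of dimension at most $2n-1$, so the bundle condition always holds for $N=4n$. We may therefore assume that
$$
d:=4n-N\quad\text{satisfies}\quad0\leq3d\leq n.
$$
Since $n\geq2$, both $N-1$ and $N-d$ are at least $3n+1$. As $\ol B$ is homotopy equivalent to $B$, the hypothesis provides an odd continuous map $\sigma\colon\cS\to\S^{N-1}$.

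\subsection{}
A function of the form $\mu\mapsto\mu(g)$ factors through $\pi$, which is not injective because $\partial_v\partial_w=\partial_w\partial_v$. First we arrange that all but $d$ coordinates of $\sigma$ have this property.

\begin{lem}\label{lem:sym}
There is a nowhere vanishing admissible map
$$
F=(F',G)\colon\cS\to\R^{N-d}\times\R^d
$$
such that $F'$ factors through $\pi$.
\end{lem}

\begin{proof}
Let $D\subset\cS$ consist of the elements whose functional is a single directional derivative $\partial_z$. Let $\Gamma$ be the union of $D$ and the elements \eqref{eq:bd} with $c=0$. Both sets are compact and semialgebraic. Define $\tau\colon\Gamma\to\Gamma$ to be the identity on $D$, and elsewhere to replace the base point $[v]\in P(TM)$ by $[w]$, keeping the functional. Two distinct elements of $\cS$ with the same functional either both lie in $D$ or are interchanged by $\tau$.

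We have $\dim\pi(D)\leq\dim D=3n-1\leq N-2$. So there is an odd map $\pi(D)\to\S^{N-1}$, and any two odd maps $D\to\S^{N-1}$ are homotopic through odd maps. By homotopy extension we may assume that $\sigma|_D$ factors through $\pi$. Then $\sigma\circ\tau$ is continuous on $\Gamma$.

The compact set where $\sigma\circ\tau=-\sigma$ consists of regular elements of order $2$. These form a manifold of dimension $4n-2$, on which $\{\pm1,\pm\tau\}$ acts freely. The condition
\begin{equation}\label{eq:bad}
\sigma(\mu)=-\sigma(\tau\mu)\in\R^{N-d}\times\{0\}
\end{equation}
has codimension $N-1+d=4n-1$ in $\S^{N-1}\times\S^{N-1}$. So, after a small odd perturbation near that compact set, \eqref{eq:bad} never holds.

Write $\sigma=(\sigma',\sigma'')$ according to $\R^N=\R^{N-d}\times\R^d$, and consider the homotopy
$$
(\sigma'+s\,\sigma'\circ\tau,\ \sigma''),\qquad0\leq s\leq1,
$$
on $\Gamma$. At a zero we would have $\sigma''=0$ and $|\sigma'|=1$, which forces $s=1$ and \eqref{eq:bad}. So there are no zeros, and the homotopy extends to one of odd maps $\cS\to\R^N\setminus\{0\}$. The first component of the final map is constant on the fibers of $\pi$. Approximate it by an odd polynomial map on $V^*$, and approximate the second component by a polynomial map on $\ol B\times V^*$ which is odd in the second variable.
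\end{proof}

\subsection{}
Next we replace the coordinates of $F'$ by functions on $M$.

\begin{lem}\label{lem:positive}
Let $\Sigma$ be as in Proposition \ref{prop:generic}, and $\Sigma^+\subset\Sigma$ be a compact set in which no two elements have opposite functionals. Then there is a polynomial $g$ with $\mu(g)>0$ for all $\mu\in\Sigma^+$.
\end{lem}

\begin{proof}
By $C^3$ approximation it is enough to find a smooth $g$. If there is none, then the functions $\mu\mapsto\mu(g)$ form a subspace of $C(\Sigma^+)$ which misses the open cone of positive functions. By the Hahn--Banach theorem there is then a probability measure $\rho$ on $\Sigma^+$ with
\begin{equation}\label{eq:rho}
\int\mu(g)\,d\rho(\mu)=0\quad\text{for all }g\in C^\infty(M).
\end{equation}
Let $K$ be the support of $\rho$, let $A\subset M$ be the Zariski closure of the set of support points of elements of $K$, and take $A'$ from Lemma \ref{lem:strata}. Some element of $K$ has a support point outside $A'$. Among such elements choose one, $\mu_0$, of the largest order $j$, and let $x_0\in A\setminus A'$ be in its support.

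Choose coordinates $(a,b)$ on $M$ near $x_0$ in which $A=\{b=0\}$. Proportional elements of $\Sigma^+$ have equal functionals. So, by Lemma \ref{lem:strata}, the distinct functionals of order $j$ in $\Sigma^+$ at $x_0$ have symbols which are linearly independent in the $j$th symmetric power of $T_{x_0}M/T_{x_0}A$. Hence there is a homogeneous polynomial $Q(b)$ of degree $j$ on which all these symbols are positive. The same positivity holds at all $x\in A$ near $x_0$, since the elements in question lie on finitely many continuous sections and $\Sigma^+$ is closed.

Put $g:=\beta\,Q(b)$, where $\beta\geq0$ is a bump function with $\beta(x_0)>0$, whose support is small and misses $A'$. All derivatives of $g$ of order less than $j$ vanish along $A$. For $\mu\in K$, consider the contribution to $\mu(g)$ of a support point $x$ of $\mu$ lying in the support of $\beta$. The order of $\mu$ is at most $j$. If it is smaller, the contribution is $0$. If it equals $j$, the contribution is $\beta(x)$ times a positive number. So $\mu(g)\geq0$ on $K$ and $\mu_0(g)>0$, contradicting \eqref{eq:rho}.
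\end{proof}

Now let $i$ run from $1$ to $N-d$. Apply Proposition \ref{prop:generic} to the $N-1$ coordinates of $F$ other than $F_i$, with a perturbation so small that $F$ still has no zeros. Their zero set $\Sigma$ is then the union of the compact set $\Sigma^+:=\Sigma\cap\{F_i>0\}$ and its antipode. As $F_i$ is odd and factors through $\pi$, Lemma \ref{lem:positive} applies. Replacing $F_i$ by $\mu\mapsto\mu(g)$ creates no zeros.

The perturbations preserve admissibility and factorization through $\pi$, and they preserve the form $\mu\mapsto\mu(g)$ of the coordinates already replaced. So we end with a nowhere vanishing admissible map
$$
F(\mu)=\big(\mu(f'),G(\mu)\big),
$$
where $f'\colon M\to\R^{N-d}$ is polynomial. If $d=0$, we are done by Lemma \ref{lem:skew}.

\subsection{}
Suppose that $d>0$. After a last perturbation of $f'$, the set
$$
\Sigma:=\{\mu\in\cS\mid\mu(f')=0\}
$$
satisfies Proposition \ref{prop:generic} with $\ell=4n-2d$, and $G\neq0$ on $\Sigma$. Property (d) applies, because $3d\leq n$. Lemma \ref{lem:skew} involves only elements lying over $B$. So it suffices to find a smooth $g\colon M\to\R^d$ such that
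\begin{equation}\label{eq:goal}
G(\mu)\cdot\mu(g)>0\quad\text{for all $\mu\in\Sigma$ of order }1;
\end{equation}
then $(f',g)$ is totally skew. We need a selection lemma. Recall that a \emph{Nash} map is one which is smooth and semialgebraic.

\begin{lem}\label{lem:select}
Let $U\subset M$ and $O\subset U\times\R^k$ be open semialgebraic sets. If the fibers of $O$ over all points of $U$ are nonempty and convex, then $O$ contains the graph of a Nash map $U\to\R^k$.
\end{lem}

\begin{proof}
By cell decomposition, $U$ is a finite union of locally closed semialgebraic sets, over each of which $O$ has a continuous semialgebraic section. Each section extends to an open semialgebraic neighborhood, which we shrink so that the graph stays in $O$. A semialgebraic partition of unity combines these into a global section. By Efroymson's theorem \cite[Section 8.8]{BCR}, a continuous semialgebraic function on $U$ can be approximated by a Nash function to within any positive continuous semialgebraic error. Use the distance from the graph to the complement of $O$ to control the error.
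\end{proof}

Let $C$ be the compact set in (d), put $U:=M\setminus C$, and set
$$
\Lambda:=\{(x,\mu)\in Y_1\mid\mu\in\Sigma,\ x\in U\}.
$$
The projection $\Lambda\to U$ is proper. Indeed $\Sigma$ is compact, and a sequence in $\Lambda$ can leave $\Lambda$ only if $x$ approaches $C$.

Choose a Nash function $\psi>1/\dist(\cdot,C)$ on $U$, or $\psi=0$ if $C$ is empty. By the \L ojasiewicz inequality \cite[Section 2.6]{BCR}, each derivative of a Nash function on $U$ is bounded by a constant times a power of $1/\dist(\cdot,C)$. So for any Nash map $h\colon U\to\R^d$, the map $g:=e^{-\psi}h$ extends smoothly to $M$, and vanishes to infinite order on $C$. We will find $h$ such that
\begin{equation}\label{eq:h}
G(\mu)\cdot\Big(dh_x(u)+\big(t-d\psi_x(u)\big)h(x)\Big)>0
\end{equation}
for all $(x,\mu)\in\Lambda$, where $\mu$ is written as in \eqref{eq:int}. Then each support point of $\mu$ in $U$ contributes a positive amount to $G(\mu)\cdot\mu(g)$, and each one in $C$ contributes zero. By (d), this gives \eqref{eq:goal}.

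We show by induction on $\dim A$ that, for each algebraic set $A\subset M$, some Nash map $h$ satisfies \eqref{eq:h} whenever $x\in A\cap U$. The case $A=\emptyset$ is trivial, and $A=M$ is what we need. Take $A'$ from Lemma \ref{lem:strata}, and let $h'$ work for $A'$. Let $q_1,\dots,q_l$ generate the ideal of $A$, and put
$$
h:=h'+\sum_i q_ic_i,\qquad c_i\colon U\to\R^d.
$$
Along $A$ we have $h=h'$ and $dh=dh'+\sum c_i\,dq_i$. So at each $x\in A\cap U$, \eqref{eq:h} is a finite system of strict affine inequalities in $c(x)\in\R^{dl}$. At other points of $U$ we impose no condition. The solutions form a semialgebraic set $O\subset U\times\R^{dl}$ with convex fibers, which is open because $\Lambda\to U$ is proper.

The fibers are nonempty. For $x\in A'$ they contain $0$. For $x\in A\setminus A'$, the elements of $\Lambda$ over $x$ come in pairs $\pm\mu$, each giving one inequality. The corresponding vectors $u$ are linearly independent modulo $T_xA$, the $dq_i$ span the conormal space of $A$, and $G(\mu)\neq0$. So the left sides of these inequalities can be given arbitrary values. Lemma \ref{lem:select} now provides $c$, which completes the induction and the proof of Theorem \ref{thm:3}.\qed

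\begin{note}
These embeddings need not satisfy the local condition of \cite{No} at points of $C$. Allowing this lets us bypass the symmetry of second derivatives, which the bundle condition does not record.
\end{note}

\section{Immersions:\\Proof of the Upper Bounds in Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:upper}

\subsection{Proof of Theorem \ref{thm:1}}
For $n=1$ the bound is $N(\S^1)=4$ \cite{GT}, so let $n\geq2$. Cohen's theorem \cite{Co} states that every closed manifold of dimension $m\geq2$ immerses in $\R^{2m-\alpha(m)}$. Apply it to the unit circle bundle of $\lambda\oplus\R$ over the double of $\ol B$. This manifold has dimension $2n+1$, and $\alpha(2n+1)=\alpha(n)+1$. So it immerses in $\R^N$ for
$$
N=4n-\alpha(n)+1.
$$
It contains a copy of $B$ along which its tangent bundle is $TB\oplus\lambda$. Thus the bundle condition of Theorem \ref{thm:3} holds. Finally $N\geq11n/3$, because
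$$
3(\alpha(n)-1)\leq2^{\alpha(n)}-1\leq n.\qed
$$

\subsection{}
Now let $n\geq4$. Remove from $M\times M\times[-1,1]$ an invariant open tubular neighborhood of the fixed set of the involution $(x,y,s)\mapsto(y,x,-s)$, and let $W$ be the quotient. This is a compact $(2n+1)$-manifold with
$$
\partial W=(M\times M)\sqcup P,\qquad P:=P(TM\oplus\R).
$$
The slice $s=0$ is a copy of $\ol B$, over which $TW$ restricts to $E$. Let $\Z^w$ denote the orientation system of $W$.

\begin{lem}\label{lem:W}
Restriction to $\partial W$ is injective on $H^{2n-1}(W;\Z^w)$ and on $H^{2n-2}(W;\Z_2)$.
\end{lem}

\begin{proof}
By Poincar\'e--Lefschetz duality, we must show that the homology of $\partial W$ maps onto $H_2(W;\Z)$ and $H_3(W;\Z_2)$. The fixed set has codimension $n+1\geq5$. So in degrees up to $3$ we may replace $W$ by the Borel construction $(M\times M)\times_{\Z_2}\S^\infty$, and $P$ by its subspace $M\times\RP^\infty$. The mod $2$ cohomology of this Borel construction is detected by restriction to $M\times M$ and $M\times\RP^\infty$ \cite[Section 3]{Qu}, which settles the second claim. For the first, use the Serre spectral sequence over $\RP^\infty$. We have $H_2(\Z_2;\Z)=0$, and $H_1(\Z_2;H_1(M\times M))=0$ since the coefficient module is induced. So $H_2(M\times M;\Z)$ already maps onto $H_2(W;\Z)$.
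\end{proof}

Let $\ol{\Sq}$ be the inverse of the total Steenrod square. It is a ring homomorphism, and sends a class $a$ of degree $1$ to $a+a^2+a^4+\cdots$. On any closed manifold, Wu's formula says that $\ol w\,y$ and $\ol{\Sq}\,y$ agree in the top degree; compare \cite{Ma}. In particular $\ol w_n(M)=0$.

The group $H^2(P;\Z_2)$ is spanned by $\omega^2$ and the classes $z$ and $\omega a$, where $\omega$ is the tautological class, $z\in H^2(M;\Z_2)$, and $a\in H^1(M;\Z_2)$. Integration over the fibers sends $\omega^{n+j}$ to $\ol w_j(M)$. We claim that
\begin{equation}\label{eq:wu}
\ol w_{2n-2}(P)\,z=0\quad\text{and}\quad\ol w_{2n-2}(P)\,\omega^2=0.
\end{equation}
Indeed, $\ol{\Sq}\,z$ is pulled back from $M$, so it vanishes in degree $2n$. The top component of $\ol{\Sq}(\omega^2)$ is a multiple of $\omega^{2n}$, which integrates to $\ol w_n(M)=0$.

\subsection{Proof of Theorem \ref{thm:2}}
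In both cases $4n-\alpha(n)\geq11n/3$. So, by Theorem \ref{thm:3}, it is enough to show that the stable inverse of $E$ reduces to rank $r:=2n-1-\alpha(n)$. Its sum with $E$ is then trivial, since $B$ has the homotopy type of a complex of dimension at most $2n-1$. The exact values follow from the lower bound in Theorem \ref{thm:1}.

First let $n=2^k$, so that $r=2n-2$. The only obstruction on $B$ is the primary one, which is the twisted Bockstein of $\ol w_{2n-2}$ \cite[Section 38]{St}. It is the restriction of the corresponding class $o\in H^{2n-1}(W;\Z^w)$. By Lemma \ref{lem:W} it suffices to show that $o$ vanishes on $\partial W$. It does so on $M\times M$, which immerses in codimension $2n-2$ by Whitney's theorem.

On $P$, the Poincar\'e dual of $o$ is the Bockstein of the dual of $\ol w_{2n-2}(P)$, and lies in $H_1(P;\Z)$. So it vanishes provided that $\ol w_{2n-2}(P)$ annihilates the mod $2$ reduction of the Bockstein of every class in $H^1(P;\Q/\Z)$. Since $H_1(P;\Z)=H_1(M;\Z)\oplus\Z_2$, with the last summand detected by $\omega$, these reductions have the form $z$ or $z+\omega^2$. Thus $o=0$ by \eqref{eq:wu}.

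Next let $n=2^k+1$, so that $r=2n-3\equiv3\pmod4$. Then $\pi_r(O/O(r))=\Z_2$ and $\pi_{r+1}(O/O(r))=0$ \cite{Pa}. So the only obstruction on $B$ is $\ol w_{2n-2}$, and again it suffices to check that this class vanishes on $\partial W$. On $M\times M$ it equals $\ol w_{n-1}(M)\times\ol w_{n-1}(M)$. This is zero, because $\ol{\Sq}\,a$ has no component of degree $n$ when $n$ is not a power of $2$.

On $P$, in view of \eqref{eq:wu}, only the classes $\omega a$ remain to be tested. The top component of $\ol{\Sq}(\omega a)$ is
$$
\omega^{2n-2}a^2+\omega^2a^{2n-2}.
$$
The second term vanishes since $2n-2>n$. The first integrates to $\ol w_{n-2}(M)\,a^2$, which is the component of $\ol{\Sq}(a^2)=(\ol{\Sq}\,a)^2$ of degree $n$. As $n$ is odd, this vanishes too.\qed

\begin{note}\label{note:gap}
For $n\geq8$ we have $3\alpha(n)\leq n$. So Theorem \ref{thm:3} reduces the question left open by Theorem \ref{thm:1} to one in homotopy theory: \emph{does $TB\oplus\lambda$ always have an inverse of rank $2n-1-\alpha(n)$?} Cohen's theorem gives one more than this rank. Outside the cases of Theorem \ref{thm:2}, we do not know whether the maximum of $N(M^n)$, for $n\geq2$, is $4n-\alpha(n)$ or $4n-\alpha(n)+1$.
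\end{note}

\section*{Appendix: A Totally Skew Sphere in $\R^7$}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

For surfaces, Theorem \ref{thm:1} gives $N(M^2)\leq8$, and Theorem \ref{thm:3} does not reach $\R^7$. The sphere, however, can be treated directly.

\begin{prop}
The map
$$
\S^2\ni(x,y,z)\longmapsto\frac{(x,\,y,\,z,\,xy,\,xz,\,yz,\,x^2-y^2)}{1+z^2}\in\R^7
$$
is a totally skew embedding. In particular, $N(\S^2)\leq7$.
\end{prop}

\begin{proof}
An embedding is totally skew precisely when, in homogeneous coordinates, the linear spans of any two of its tangent spaces meet only at $0$. Points of $\S^2$ correspond to null vectors $X=(x,y,z,1)$ of the Lorentz form with matrix $J={\rm diag}(1,1,1,-1)$. Consider the map $X\mapsto XX^T$ into the $9$-dimensional space $\mathcal H$ of symmetric matrices $A$ with ${\rm tr}(JA)=0$. The span of its tangent space at $X$ is
$$
T_X=\{Xa^T+aX^T\mid a^TJX=0\}.
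$$
For distinct points $X,Y$, an element of $T_X\cap T_Y$ has $a$ proportional to $Y$. Since $Y^TJX\neq0$, it is zero.

Every matrix in $T_X+T_Y$, viewed as a quadratic form, vanishes on the $2$-plane which is orthogonal to $X$ and $Y$ in the Euclidean sense. The matrix $Q={\rm diag}(1,1,-1,1)\in\mathcal H$ has signature $(3,1)$, so it vanishes on no $2$-plane. Hence $T_X$ and $T_Y$ remain independent $3$-spaces in $\mathcal H/\R Q$. Coordinates on this quotient are given by the six off-diagonal entries, $A_{11}-A_{22}$, and $A_{33}+A_{44}$. On $XX^T$ the last of these equals $1+z^2>0$, and dividing by it yields the stated map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPSVZ}
Dj. Barali\'c, B. Prvulovi\'c, G. Stojanovi\'c, S. Vre\'cica, and R. \v Zivaljevi\'c, \emph{Topological obstructions to totally skew embeddings}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2213--2226.

\bibitem{BLZ}
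P. Blagojevi\'c, W. L\"uck, and G. Ziegler, \emph{On highly regular embeddings}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2891--2912.

\bibitem{BCR}
J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Co}
R. Cohen, \emph{The immersion conjecture for differentiable manifolds}, Ann. of Math. \textbf{122} (1985), 237--328.

\bibitem{Da}
D. Davis, \emph{On the unordered configuration space $C(RP^n,2)$}, preprint, 2019.

\bibitem{GT}
M. Ghomi and S. Tabachnikov, \emph{Totally skew embeddings of manifolds}, Math. Z. \textbf{258} (2008), 499--512.

\bibitem{GE}
M. Gromov and Ya. Eliashberg, \emph{Removal of singularities of smooth mappings}, Math. USSR Izv. \textbf{5} (1971), 615--639.

\bibitem{Ha}
M. Harrison, \emph{Introducing totally nonparallel immersions}, Adv. Math. \textbf{374} (2020). Our references are to arXiv:1907.11312.

\bibitem{Ma}
W. Massey, \emph{On the Stiefel--Whitney classes of a manifold}, Amer. J. Math. \textbf{82} (1960), 92--102.

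\bibitem{No}
Z. Norfolk, \emph{A local condition for totally skew embeddings}, arXiv:2410.20467.

\bibitem{Pa}
G. Paechter, \emph{The groups $\pi_r(V_{n,m})$ (I)}, Quart. J. Math. Oxford \textbf{7} (1956), 249--268.

\bibitem{Qu}
D. Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem{St}
N. Steenrod, \emph{The topology of fibre bundles}, Princeton University Press, 1951.

\bibitem{Su}
D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\end{thebibliography}

\end{document}
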